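\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\cC{\mathscr{C}}
\newcommand\cd{\mathsf{c}}
\newcommand\rt{\text{\o}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathbf{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\newcommand\cx{\leq_{\mathrm{cx}}}
\newcommand\ii{\mathrm{i}}

\title{Conductance of a random weighted tree without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conductance $\cC_n$ between the root and the $n$-th level of a
Galton--Watson tree with random weights. Assuming only that the limit
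$M_\infty$ of the additive martingale is non-degenerate, we prove that
$\cC_n/\E[\cC_n]$ converges almost surely and in $L^1$ to $M_\infty$, and that
$\int_{\E[\cC_n]}^1 \dd v/\Phi(v)\sim n$ for an explicit function $\Phi$.
The assumption is necessary for the convergence in $L^1$.

In the subdiffusive regime, this turns Rousselin's orders of magnitude into
asymptotic equivalents under his own hypotheses. For lattice weights the
equivalent contains a log-periodic factor, which need not be constant.

\medskip\noindent\textbf{Keywords.} Random walks in random environments,
Galton--Watson trees, conductance, perpetuities.

\noindent\textbf{Mathematics Subject Classification.} 60J80, 60K37, 60K05, 60F15.
\end{abstract}

\section{Introduction}

For a reversible walk on a tree, the probability of reaching a given level
during one excursion is an effective conductance (see \cite{LP}). If the walk
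is recurrent, this conductance vanishes as the level grows, and its rate of
decay measures how far the walk is from transience. For critical networks on
regular trees \cite{ABL} and on Galton--Watson trees \cite{CHL}, the rate is
$1/n$ under suitable moment assumptions. Rousselin \cite{R} showed that random
weights can make the decay faster. Here we determine the rate for every
weighted Galton--Watson tree whose additive martingale is non-degenerate.

\subsection{Conductance of a weighted tree}

Let $t$ be a locally finite tree with root $\rt$. We write $|x|$ for the height
of a vertex $x$, $xi$ for its $i$-th child, and $y\preceq x$ if $y$ is an
ancestor of $x$, possibly $x$ itself. Each vertex $x\neq\rt$ carries a weight
$\mathsf A(x)>0$, and the edge from $x$ to its parent has conductance
\[
  \cd(x)=\prod_{\rt\prec y\preceq x}\mathsf A(y).
\]
An extra vertex $\rt_*$ is joined to the root by an edge of conductance
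$\cd(\rt)=1$. The weighted subtree rooted at $x$ is denoted by $t[x]$.

Let $\cC_n(t)$ be the effective conductance between $\rt$ and level $n$, and
$\beta_n(t)$ the one between $\rt_*$ and level $n$. Both are zero if that level
is empty. The number $\beta_n(t)$ is also the probability that the associated
walk, started at $\rt$, reaches level $n$ before $\rt_*$. With $f(x)=x/(1+x)$
and $\beta_0=1$, the series and parallel laws read
\begin{equation}\label{eq:rec}
  \cC_n(t)=\sum_{|x|=1}\mathsf A(x)\,\beta_{n-1}(t[x]),
  \qquad \beta_n(t)=f(\cC_n(t)),\qquad n\geq1 .
\end{equation}

\subsection{Random weighted trees}

Let $(A(1),\dots,A(\nu))$ be a random finite sequence of positive numbers, with
$\E[\nu]\in(1,\infty]$. In the random tree $T$, each vertex receives an
independent copy of this sequence, which gives the number and the weights of
its children. This is the model of \cite{LyP}; we follow the notation of
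\cite{R} and usually omit the argument $T$. Set
$\psi(s)=\log\E\sum_i A(i)^s$. We always assume
\begin{equation}\label{Hn}\tag{$H_{\mathrm{norm}}$}
  \psi(1)=0 .
\end{equation}
Then $M_n=\sum_{|x|=n}\cd(x)$ is a martingale for the filtration
$(\mathcal F_n)$ generated by the first $n$ levels. Its limit is denoted by
$M_\infty$, or simply $M$. It satisfies $M=\sum_iA(i)M^{(i)}$, where
$M^{(i)}=M(T[i])$. Our only other hypothesis is non-degeneracy:
\begin{equation}\label{Hd}\tag{$H_{\mathrm{nd}}$}
  \P(M_\infty>0)>0 .
\end{equation}

\begin{fact}[\cite{B,Ly}]\label{fact:big}
Under \eqref{Hd}, $\E[M]=1$ and $M>0$ almost surely on non-extinction.
Condition \eqref{Hd} holds if $\psi'(1):=\E\sum_iA(i)\log A(i)\in[-\infty,0)$
and $\E[M_1\log^+M_1]<\infty$.
\end{fact}

A necessary and sufficient condition for \eqref{Hd} is given in
\cite[Theorem~1.3]{AI}; we shall not need it.

Let us recall what is known about
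\[
  u_n=\E[\cC_n].
\]
Rousselin \cite{R} assumes that $\psi'(1)<0$ and that, with
$\kappa=\inf\{s>1:\psi(s)=0\}$,
\begin{equation}\label{Hk}\tag{$H_\kappa$}
\begin{gathered}
  \E[M_1^\kappa]+\E\sum_iA(i)^\kappa\log^+A(i)<\infty\quad\text{if }\kappa\leq2,\\
  \E[M_1^2]<\infty\quad\text{if }\kappa>2 .
\end{gathered}
\end{equation}
He proves that $\cC_n/u_n\to M_\infty$ almost surely, and that
$u_n\asymp n^{-1/(\kappa-1)}$ if $\kappa<2$, $u_n\asymp1/(n\log n)$ if
$\kappa=2$, and $u_n\sim1/(n\E[M^2])$ if $\kappa>2$.

Kagan \cite[Theorem~2.1]{K} obtained equivalents for $\kappa\leq2$ from the
scaling limit of the walk \cite{AdR,dR}. He assumes that the weights are
non-lattice, that $\psi$ is finite near $[1,\kappa]$, and that
$\E\sum_{i\neq j}A(i)A(j)<\infty$. His constants involve a tail constant of the
tree of edge local times. For constant weights $1/\E[\nu]$, Ayuso Ventura and
Berger \cite{AVB} prove the almost sure convergence and an equivalent when
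$\E[\nu^2]<\infty$, and they find the order of $u_n$ for heavy-tailed offspring
of index in $(1,2]$. In all these results, $M_\infty$ has a moment of some order
larger than one.

To state our result, let $\hat A,\hat A_1,\hat A_2,\dots$ be i.i.d.,
independent of $T$, with law given by $\E[g(\hat A)]=\E\sum_iA(i)g(A(i))$. Put
$P_0=1$, $P_k=\hat A_1\cdots\hat A_k$ and $\Sigma=\sum_{k\geq1}P_k$. We shall
see that $\Sigma$ is finite under \eqref{Hd}. For $v>0$, define
\[
  \Phi(v)=\E\left[\frac{(vM)^2}{(1+v\Sigma M)\,(1+v(1+\Sigma)M)}\right].
\]

\begin{theorem}\label{thm:main}
Under \eqref{Hn}, $\cC_n/u_n$ converges in probability to $M_\infty$. If
\eqref{Hd} also holds, then the convergence holds almost surely, and in $L^p$
for every $p\geq1$ such that $\E[M_\infty^p]<\infty$. Moreover, in that case,
\begin{equation}\label{eq:main}
  \int_{u_n}^1\frac{\dd v}{\Phi(v)}\sim n\qquad\text{as }n\to\infty .
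\end{equation}
\end{theorem}

Thus $\cC_n/u_n$ has a non-zero limit if and only if \eqref{Hd} holds. Under
regular variation, \eqref{eq:main} can be inverted, which gives an analogue of
Slack's estimate \cite{S} for critical branching processes. Let
\[
  r(v)=\E\left[\frac{vM^2}{1+vM}\right],\qquad
  b(z)=\E\bigl[(1+\Sigma)^z-\Sigma^z\bigr]\quad(0<\Re z\leq1).
\]

\begin{theorem}\label{thm:rv}
Assume \eqref{Hn} and \eqref{Hd}.
\begin{enumerate}
\item One has $nu_n\to1/\E[M^2]$, with the convention $1/\infty=0$.
\item If $r$ is regularly varying at $0$ with index $\alpha\in(0,1]$, then
$n\,r(u_n)\to1/(\alpha\, b(\alpha))$. In particular, if
$\P(M>s)\sim\ell s^{-1-\alpha}$ with $\ell>0$ and $\alpha\in(0,1)$, then
\[
  u_n\sim\left(\frac{\pi\alpha(1+\alpha)\,\ell\,b(\alpha)}{\sin\pi\alpha}\,n\right)^{-1/\alpha}.
\]
\end{enumerate}
\end{theorem}

We next return to the setting of \cite{R}. The weights are \emph{lattice with
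span $h$} if $h>0$ is the largest number such that all the $\log A(i)$ belong to
$h\mathbb Z$ almost surely. They are \emph{non-lattice} if there is no such $h$.
For $\kappa<2$ and $\Re z=\kappa-1$, set
\[
  a(z)=\E\Bigl[M^{1+z}-\sum_i\bigl(A(i)M^{(i)}\bigr)^{1+z}\Bigr],\qquad
  K(z)=\frac{\pi\,a(z)\,b(z)}{\psi'(\kappa)\sin\pi z}.
\]

\begin{theorem}\label{thm:kappa}
Assume \eqref{Hn}, $\psi'(1)<0$ and \eqref{Hk}, with $\kappa\leq2$. Let
$\alpha=\kappa-1$.
\begin{enumerate}
\item If $\kappa=2$, then, whether or not the weights are lattice,
\[
  u_n\sim\frac{\psi'(2)}{\E\bigl[\sum_{i\neq j}A(i)A(j)\bigr]}\;\frac1{n\log n}.
\]
\item If $\kappa<2$ and the weights are non-lattice, then
$K(\alpha)\in(0,\infty)$ and $u_n\sim(\alpha K(\alpha)\,n)^{-1/\alpha}$.
\item If $\kappa<2$ and the weights are lattice with span $h$, then
$u_n\sim n^{-1/\alpha}Q(\log n)$ for a positive continuous function $Q$ of
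period $\alpha h$. This function is constant if and only if
$K(\alpha+2\pi\ii l/h)=0$ for all integers $l\neq0$. There are laws with bounded
offspring and two possible weights for which it is not constant.
\end{enumerate}
\end{theorem}

In particular, $n^{1/(\kappa-1)}u_n$ need not converge, so the non-lattice
assumption of \cite{K} cannot be removed when $\kappa<2$.

The proof does not use the walk. We start from the convex comparison of
\cite{HS,H,R}. The main step is to replace $u_n$ by
$\E[\cC_n/(1+(1+\Sigma)\cC_n)]$. The decrement of this quantity comes only from
interactions between siblings, and it can be compared with $\Phi(u_n)$ without
any tail estimate on $\cC_n$. The perpetuity $1+\Sigma$ also enters the
constants of \cite{AdR,K}.

\begin{remark}
Two points are not settled here. When $M_\infty=0$, we only prove convergence
in probability, and we do not identify a better normalization. Also,
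\eqref{eq:main} says that $u_n=v(n+o(n))$, where $v'=-\Phi(v)$ and $v(0)=1$. We
do not claim that $u_n\sim v(n)$ when the decay is faster than polynomial, which
can happen (see Remark~\ref{rem:stretch}).
\end{remark}

\section{Algebraic identities and convergence in probability}

By \eqref{eq:rec}, $u_n=\E[\beta_{n-1}]>0$ and $u_1=1$. The sequence $(\cC_n)$
is non-increasing. Its limit satisfies $\E[\cC_\infty]=\E[f(\cC_\infty)]$, so
$u_n\downarrow0$. We normalize by setting
\[
  \xi_n=\cC_n/u_n,\qquad\eta_n=\beta_{n-1}/u_n,\qquad\text{so that}\qquad
  \xi_n=\sum_iA(i)\,\eta_n(T[i]).
\]

\begin{lemma}\label{lem:elec}
Let $\cL$ be a set of vertices with heights in $\{1,\dots,k\}$, none of which is
a strict ancestor of another.
\begin{enumerate}
\item If $k\leq n$ and every vertex of level $n$ has an ancestor in $\cL$, then
\[
  \cC_n\leq\sum_{x\in\cL}\cd(x)\beta_{n-|x|}(T[x]).
\]
\item Suppose that $\cd(y)\geq c_0>0$ for all strict ancestors $y$ of vertices
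of $\cL$. For $x\in\cL$, let $0\leq q_x\leq\beta_{m_x}(T[x])$, where
$|x|+m_x\geq n$. Then, with $Z=\sum_{x\in\cL}\cd(x)q_x$,
\[
  \cC_n\geq\frac{Z}{1+kZ/c_0}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the first point, iterate \eqref{eq:rec} and use $f(x)\leq x$.

For the second, the edge above $x$ and the first $m_x$ levels of $T[x]$ form a
network of conductance $\cd(x)\beta_{m_x}(T[x])$. The current flow of strength
$\cd(x)q_x$ through it has energy at most $\cd(x)q_x$. Feed all these flows from
the root. At each height, the feeding edges carry a total current at most $Z$,
so they add at most $kZ^2/c_0$ to the energy. Stop the resulting flow at level
$n$. Thomson's principle \cite[Chapter~2]{LP} gives $Z^2/\cC_n\leq Z+kZ^2/c_0$
whenever $Z>0$.
\end{proof}

For non-negative integrable random variables, write $X\cx Y$ if
$\E\phi(X)\leq\E\phi(Y)$ for every continuous convex function $\phi$ on
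$[0,\infty)$. The next fact comes from \cite{HS,H,R}, where $\phi$ is subject to
some regularity conditions. A short proof is given in the appendix.

\begin{fact}\label{fact:cx}
If $X\geq0$ and $0<\E[X]<\infty$, then $f(X)/\E[f(X)]\cx X/\E[X]$.
\end{fact}

Assume \eqref{Hd}. Convex order is preserved by independent sums and by
mixtures, so $\eta_n\cx M$ implies $\xi_n\cx\sum_iA(i)M^{(i)}=M$. Moreover,
$\eta_1=1\cx M$, and $\eta_{n+1}\cx\xi_n$ by Fact~\ref{fact:cx}. Hence, as in
\cite{R},
\begin{equation}\label{eq:cx}
  \eta_n\cx M\quad\text{and}\quad\xi_n\cx M\qquad(n\geq1).
\end{equation}
The function
\[
  d(y)=1-r(y)=\E\Bigl[\frac{M}{1+yM}\Bigr]
\]
decreases strictly and continuously from $1$ to $0$. By \eqref{eq:cx} and
concavity,
\begin{equation}\label{eq:ratio}
  1\geq\frac{u_{n+1}}{u_n}=\E\Bigl[\frac{\xi_n}{1+u_n\xi_n}\Bigr]\geq d(u_n)\longrightarrow1 .
\end{equation}

\begin{proposition}\label{prop:prob}
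Under \eqref{Hd}, $\xi_n\to M$ in $L^1$ and $\eta_n\to M$ in probability. If
\eqref{Hd} fails, then $\xi_n\to0$ in probability.
\end{proposition}
\begin{proof}
Assume \eqref{Hd}. Fix $k\geq1$ and let
$U=\sum_{|x|=k}\cd(x)\eta_{n-k+1}(T[x])$. By Lemma~\ref{lem:elec},
$\xi_n\leq(u_{n-k+1}/u_n)\,U$. Since $\xi_n$ and $U$ have mean one,
\eqref{eq:ratio} gives $\E|\xi_n-U|\to0$. Applying \eqref{eq:cx} conditionally
on $\mathcal F_k$, we get $\E|U-M_k|\leq\E|M-M_k|$. Therefore
$\limsup_n\E|\xi_n-M|\leq2\E|M-M_k|$, which tends to $0$ as $k\to\infty$. The
claim on $\eta_n$ follows from
$\eta_{n+1}=(u_n/u_{n+1})\,\xi_n/(1+u_n\xi_n)$.

Now assume that $M=0$ almost surely. Fix $k\geq1$ and $L>0$, and let
$e_n=\E[\beta_{n-k}\wedge Lu_n]$. Apply the second point of
Lemma~\ref{lem:elec} to level $k$, with $q_x=\beta_{n-k}(T[x])\wedge Lu_n$ and
$c_0=\min_{|y|<k}\cd(y)$. Since $Z\leq Lu_nM_k$, we obtain
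\[
  u_n\geq e_n\,\E\Bigl[\frac{M_k}{1+kLu_nM_k/c_0}\Bigr].
\]
The last expectation tends to $1$. So, for large $n$, $e_n\leq2u_n$ and
$\P(\beta_{n-k}>Lu_n)\leq2/L$. Let $N_k<\infty$ be the size of level $k$. The
first point of Lemma~\ref{lem:elec} and Markov's inequality give
\[
  \limsup_n\P(\xi_n>\varepsilon)\leq\E\bigl[1\wedge(2N_k/L+2M_k/\varepsilon)\bigr].
\]
Let $L\to\infty$, then $k\to\infty$.
\end{proof}

\section{The rate of decay}

From now on we assume \eqref{Hd}. For $x_1,\dots,x_k\geq0$ with sum $s$, let
\begin{equation}\label{eq:Delta}
  \Delta(x_1,\dots,x_k)=\sum_if(x_i)-f(s)=\sum_i\frac{x_i}{1+x_i}\,\frac{s-x_i}{1+s}.
\end{equation}
For $y>0$, define
\[
  G(y)=\E\,\Delta\bigl((yA(i)M^{(i)})_{i\leq\nu}\bigr),\qquad
  G_n(y)=\E\,\Delta\bigl((yA(i)\eta_n(T[i]))_{i\leq\nu}\bigr).
\]
Since $\P(\nu\geq2)>0$, we have $0<G(y)\leq y$. By \eqref{eq:Delta}, $G(y)$ is
non-decreasing and $G(y)/y^2$ is non-increasing. By the definition of $\hat A$,
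\begin{equation}\label{eq:Gd}
  G(y)/y=\E[d(y\hat A)]-d(y).
\end{equation}
Iterating identities of this type is classical in the study of $M_\infty$
\cite{B,DL}. We write
\[
  \Pi=1+\Sigma,\qquad\theta(v)=\Phi(v)/v,\qquad\delta(v)=\E[r(v\Pi)],
\]
and we note that $\hat A\,\Pi$ has the law of $\Sigma$.

\begin{lemma}\label{lem:Phi}
Almost surely, $P_k\to0$ and $\Sigma<\infty$. Moreover,
\begin{gather}
  r(y)=\sum_{k\geq0}\E\Bigl[\frac{G(yP_k)}{yP_k}\Bigr],\label{eq:rsum}\\
  \theta(v)=\E\bigl[r(v\Pi)-r(v\Sigma)\bigr]=\E\Bigl[\frac{G(v\Pi)}{v\Pi}\Bigr],\label{eq:theta}\\
  \sum_{k\geq0}\E[\theta(P_k)]\leq1 .\label{eq:thetasum}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:Gd}, the first $n$ terms of the series in \eqref{eq:rsum} add up to
$\E[d(yP_n)]-d(y)\leq1$. Since $G(y)/y\geq G(1)\min(y,1/y)$, it follows that
$\sum_k\min(P_k,1/P_k)<\infty$ almost surely. Again by \eqref{eq:Gd}, $d(P_k)$
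is a bounded submartingale. So $P_k$ converges in $[0,\infty]$, and its limit
must be $0$ or $\infty$. As $\E[d(P_k)]\geq d(1)>0$, the tail event
$\{P_k\to0\}$ has positive probability, hence probability one. This proves that
$\Sigma<\infty$, and also \eqref{eq:rsum}.

The first equality in \eqref{eq:theta} follows from the definitions, and the
second is \eqref{eq:Gd} at $y=v\Pi$. Finally, apply \eqref{eq:rsum} at a point
$y$ which is an independent copy of $\Pi$. This gives
$\sum_k\E[\theta(P_k)]=\delta(1)\leq1$.
\end{proof}

Thus $\Phi$ is positive and non-decreasing, $\Phi(v)/v^2$ is non-increasing, and
$\theta(v)\leq\delta(v)\downarrow0$ as $v\downarrow0$. In particular, the
function $s\mapsto\log\theta(e^s)$ is $1$-Lipschitz.

The next lemma compares $G_n$ with $G$ uniformly in $y$.

\begin{lemma}\label{lem:compare}
There are a constant $\gamma<\infty$ and numbers $\gamma_n\in[1,\gamma]$, with
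$\gamma_n\to1$, such that $G\leq G_n\leq\gamma_n^2\,G$.
\end{lemma}
\begin{proof}
Let $\chi_n(s)=1-\E e^{-s\eta_n}$ and $\chi(s)=1-\E e^{-sM}$. By \eqref{eq:cx}
and Jensen's inequality, $\chi\leq\chi_n\leq\chi_1$. Set
$\gamma_n=\sup_{s>0}\chi_n(s)/\chi(s)$ and $\gamma=\gamma_1$. The latter is
finite because $\chi_1/\chi$ has finite limits at $0$ and at $\infty$.

The ratio $\chi_n/\chi$ tends to $1$ uniformly on each interval
$[s_0,s_1]\subset(0,\infty)$, by Proposition~\ref{prop:prob}. On $(0,s_0]$, it is
at most $s_0/\chi(s_0)$, which is close to $1$ for small $s_0$. On
$[s_1,\infty)$, it is at most $\P(\eta_n>0)/\chi(s_1)$. Now $\P(\eta_n>0)$ tends
to the survival probability, which equals $\chi(\infty)$ by
Fact~\ref{fact:big}. Hence $\gamma_n\to1$.

Since $f(x)=\int_0^\infty(1-e^{-sx})e^{-s}\dd s$, conditioning on the first level
gives
\[
  G_n(y)=\int_0^\infty\E\,D\bigl((\chi_n(syA(i)))_{i\leq\nu}\bigr)\,e^{-s}\dd s,
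\]
and the same formula holds for $G$ with $\chi$. Here, for $p\in[0,1]^k$,
\[
  D(p)=\sum_ip_i-1+\prod_i(1-p_i)=\sum_ip_i\Bigl(1-\prod_{j<i}(1-p_j)\Bigr).
\]
The function $D$ is non-decreasing in each coordinate, so $G\leq G_n$. The map
$t\mapsto1-\prod_{j<i}(1-tp_j)$ is concave on $[0,1]$ and vanishes at $0$, so
$D(p)\leq\gamma_n^2D(p/\gamma_n)$. As $\chi_n/\gamma_n\leq\chi$, the upper bound
follows.
\end{proof}

For $t\geq1$, we now introduce
\[
  w_n(t)=\E\Bigl[\frac{\cC_n}{1+t\Pi\cC_n}\Bigr],\qquad w_n=w_n(1).
\]
Values $t>1$ will be used in the next section. By \eqref{eq:cx},
\begin{equation}\label{eq:wu}
  (1-\delta(tu_n))\,u_n\leq w_n(t)\leq u_n .
\end{equation}

\begin{proposition}\label{prop:key}
For all $n\geq1$ and $t\geq1$,
\[
  w_n-w_{n+1}\geq\Phi(u_{n+1})\qquad\text{and}\qquad
  w_n(t)-w_{n+1}(t)\leq\gamma_{n+1}^2\,\frac{\Phi(tu_{n+1})}{t}.
\]
\end{proposition}
\begin{proof}
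We have $w_{n+1}(t)=\E[f(t\Pi\cC_{n+1})/(t\Pi)]$. By \eqref{eq:rec} and the
definition of $G_{n+1}$,
\[
  w_{n+1}(t)+\E\Bigl[\frac{G_{n+1}(tu_{n+1}\Pi)}{t\Pi}\Bigr]
  =\E\sum_i\frac{A(i)\beta_n(T[i])}{1+t\Pi A(i)\beta_n(T[i])} .
\]
Since $\hat A\,\Pi$ has the law of $\Sigma$, the right-hand side equals
\[
  \E\Bigl[\frac{\beta_n}{1+t\Sigma\beta_n}\Bigr]
  =\E\Bigl[\frac{\cC_n}{1+(1+t\Sigma)\cC_n}\Bigr].
\]
This is at least $w_n(t)$, with equality when $t=1$. It remains to apply
Lemma~\ref{lem:compare} and \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $F(v)=\int_v^1\dd y/\Phi(y)$. By Proposition~\ref{prop:key},
$w_n-w_{n+1}\sim\Phi(u_{n+1})$. By \eqref{eq:ratio} and \eqref{eq:wu},
$w_n\sim u_n\sim u_{n+1}\sim w_{n+1}$. Hence $\Phi(y)/\Phi(u_{n+1})\to1$
uniformly for $y\in[w_{n+1},w_n]$. It follows that $F(w_{n+1})-F(w_n)\to1$, so
$F(w_n)\sim n$. Finally,
\[
  0\leq F(w_n)-F(u_n)\leq\frac{u_n-w_n}{\Phi(w_n)}=o\Bigl(\frac{u_n}{\Phi(u_n)}\Bigr),
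\]
while $F(u_n)\geq u_n/\Phi(2u_n)\geq u_n/(4\Phi(u_n))$ once $u_n\leq1/2$. Thus
$F(u_n)\sim F(w_n)$.
\end{proof}

\section{Almost sure convergence}

As in \cite{CHL,R}, we prove convergence along a subsequence and then use
monotonicity. Under \eqref{Hd} alone, we have no summable bound on
$\E|\xi_n-M|$. We work instead with stopping lines, and we use different lines
for the lower and the upper bound.

Fix $\rho\in(0,1)$ and let $n_j=\min\{n:u_n\leq\rho^j\}$. By \eqref{eq:ratio},
$u_{n_j}\sim\rho^j$.

The random walk $S_k=\log P_k$ tends to $-\infty$. For $t\geq0$, let
$\tau_t=\inf\{k:S_k<-t\}$ and $\mu(t)=\E[\tau_t]$. Let $V(t)$ be the expected
number of strict descending ladder epochs $k\geq0$ with $S_k\geq-t$. By
\cite[Section~XII.2]{F} and Wald's identity, $\mu(t)=\mu(0)V(t)<\infty$. The
function $\mu$ is non-decreasing and subadditive, so $\mu(t)\leq\mu(1)(1+t)$. We
shall often use the many-to-one formula
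\[
  \E\sum_{|x|=k}\cd(x)\,g\bigl((\cd(y))_{y\preceq x}\bigr)=\E\,g(P_0,\dots,P_k).
\]

Define
\[
  \cL_t=\{x:\cd(x)<e^{-t}\text{ and }\cd(y)\geq e^{-t}\text{ for all }y\prec x\},
  \qquad W_t=\sum_{x\in\cL_t}\cd(x).
\]
Let $\cG_t$ be generated by the weighted tree obtained from $T$ by deleting the
strict descendants of $\cL_t$. Given $\cG_t$, the subtrees $T[x]$, $x\in\cL_t$,
are independent copies of $T$ (see \cite{J}). We have
$\E[W_t]=\P(\tau_t<\infty)=1$. Fatou's lemma gives
$M\geq\sum_{x\in\cL_t}\cd(x)M(T[x])$. Both sides have mean one, so they are
equal. Hence $W_t=\E[M\mid\cG_t]$. Since $\cG_t$ increases to $\sigma(T)$,
\begin{equation}\label{eq:W}
  W_t\to M\quad\text{almost surely along any sequence }t\uparrow\infty .
\end{equation}

\begin{lemma}\label{lem:lower}
Almost surely, $\liminf_j\xi_{n_j}\geq M$.
\end{lemma}
\begin{proof}
Fix $L>0$. For $n=n_j$, let $t=\frac12\log(1/u_n)$,
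$k=\lfloor u_n^{-1/4}\rfloor$ and $\cL=\{x\in\cL_t:|x|\leq k\}$. Set
\[
  W'=\sum_{x\in\cL}\cd(x),\qquad Y=\sum_{x\in\cL}\cd(x)\,\bigl(\eta_n(T[x])\wedge L\bigr).
\]
The second point of Lemma~\ref{lem:elec}, with $m_x=n-1$ and $c_0=u_n^{1/2}$,
gives $\xi_n\geq Y/(1+u_n^{1/4}Y)$. Since $\cd(x)\leq u_n^{1/2}$ on $\cL$,
\[
  \E\bigl[(Y-\E[Y\mid\cG_t])^2\bigr]\leq L^2u_n^{1/2}.
\]
Also, $\E[W_t-W']=\P(\tau_t>k)\leq\mu(t)/k$. Both bounds are summable in $j$.
By \eqref{eq:cx}, $\E[Y\mid\cG_t]\geq\E[M\wedge L]\,W'$. With \eqref{eq:W}, we
obtain $\liminf_j\xi_{n_j}\geq\E[M\wedge L]\,M$ almost surely. Let $L\to\infty$.
\end{proof}

For the upper bound, we must control $u_{n-|x|}/u_n$ on a stopping line. Fix
$\varepsilon\in(0,1/4)$ and choose $v_0\in(0,1)$ with
$\gamma^2\delta(v_0)\leq\varepsilon$. The next lemma bounds the rate of decay at
a given scale by the value of $\theta$ at \emph{any} larger scale.

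\begin{lemma}\label{lem:slow}
If $u_m\leq v\leq v_0$ and $l\geq0$, then
$u_m\leq(1-2\varepsilon)^{-1}e^{8\gamma^2\theta(v)l}\,u_{m+l}$.
\end{lemma}
\begin{proof}
Let $l_0=\lfloor\varepsilon/(\gamma^2\theta(v))\rfloor$. Since
$\gamma^2\theta(v)\leq\varepsilon$, we have
$l_0\geq\varepsilon/(2\gamma^2\theta(v))$. Apply Proposition~\ref{prop:key} and
\eqref{eq:wu} with $t=v/u_m$. For $l\leq l_0$,
\[
  u_{m+l}\geq w_m(t)-l\gamma^2\Phi(v)/t
  \geq u_m\bigl(1-\delta(v)-l\gamma^2\theta(v)\bigr)\geq(1-2\varepsilon)u_m .
\]
The same holds from any later index. Hence
$u_{m+l}\geq(1-2\varepsilon)^{1+l/l_0}u_m$ for all $l$, and we conclude with
$-\log(1-2\varepsilon)\leq4\varepsilon$.
\end{proof}

For $s\geq s_*:=\log(1/v_0)$, let
\[
  \vartheta(s)=8\gamma^2\min\{\theta(v):e^{-s}\leq v\leq v_0\}.
\]
This function is positive and non-increasing, and it tends to $0$. For large
$i$, the numbers $s_i=\sup\{s\geq s_*:\vartheta(s)>2^{-i}\}$ are therefore well
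defined, and $s_i\uparrow\infty$. Below, $i$ only takes such values.

\begin{lemma}\label{lem:exit}
Fix $L>1$. Let $t_i=6s_i$, $\lambda_i=6\cdot2^{-i}$ and
$\sigma_i=\inf\{k:S_k\notin[-t_i,\log L]\}$. For some $i_0$,
\[
  \sum_{i\geq i_0}\bigl(\E[e^{\lambda_i\sigma_i}]-1\bigr)\leq1 .
\]
\end{lemma}
\begin{proof}
If $s_*\leq-S_k<s_i$, then $8\gamma^2\theta(P_k)\geq\vartheta(-S_k)>2^{-i}$.
Hence
\[
  \sum_i2^{-i}\,\mathbf 1_{\{s_*\leq-S_k<s_i\}}\leq16\gamma^2\theta(P_k).
\]
Sum over $k$, keep only the ladder epochs on the left, and take expectations.
By \eqref{eq:thetasum}, $\sum_i2^{-i}(V(s_i/2)-V(s_*))\leq16\gamma^2$. By
subadditivity, the numbers $\mu_i=\mu(t_i+\log L)$ thus satisfy
$\sum_i\lambda_i\mu_i<\infty$.

From any starting point in $[-t_i,\log L]$, the mean exit time is at most
$\mu_i$. We conclude by Khasminskii's classical argument. For $N\geq1$ and
$\sigma=\sigma_i\wedge N$,
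\[
  e^{\lambda_i\sigma}-1=(1-e^{-\lambda_i})\sum_{0\leq l<\sigma}e^{\lambda_i(\sigma-l)} .
\]
Let $\Lambda<\infty$ be the supremum of $\E[e^{\lambda_i\sigma}]$ over the
starting points. The Markov property gives
$\Lambda\leq1+\lambda_i\mu_i\Lambda$. Letting $N\to\infty$, we get
$\E[e^{\lambda_i\sigma_i}]\leq1+2\lambda_i\mu_i$ as soon as
$\lambda_i\mu_i\leq1/2$.
\end{proof}

\begin{lemma}\label{lem:upper}
Almost surely, $\limsup_j\xi_{n_j}\leq M$.
\end{lemma}
\begin{proof}
Fix $L>1$ and keep the notation of Lemma~\ref{lem:exit}. Let $\cL_i^*$ be the
set of $x\in\cL_{t_i}$ such that $\cd(y)\leq L$ for all $y\preceq x$, and put
\[
  Y_i=\sum_{x\in\cL^*_i}\cd(x)\bigl(e^{\lambda_i|x|}-1\bigr).
\]
The many-to-one formula gives $\E[Y_i]\leq\E[e^{\lambda_i\sigma_i}]-1$, so
$Y_i\to0$ almost surely.

Take $n=n_j$ with $j$ large, and let $s=\frac12\log(1/u_n)$. Define $i=i(n)$ by
$2^{-i}<\vartheta(s)\leq2^{1-i}$. Then $i(n)\to\infty$,
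$\vartheta(s)\leq\lambda_i/3$ and $s\leq s_i$. In particular,
$e^{-t_i}\leq u_n^3$.

Let $m$ be the first index with $u_m\leq u_n^{1/2}$, and let $k=n-m$. By
\eqref{eq:ratio}, $u_m\geq d(1)u_n^{1/2}$, so $k\geq1$. Apply
Lemma~\ref{lem:slow} at a point $v$ achieving the minimum in $\vartheta(s)$:
\begin{equation}\label{eq:shift}
  u_{n-l}\leq(1-2\varepsilon)^{-1}e^{\lambda_il/3}\,u_n,\qquad0\leq l\leq k .
\end{equation}
For $l=k$, this gives $e^{-\lambda_ik}\leq Cu_n^{3/2}$, with $C=(2/d(1))^3$.

Let $\cL=\{x\in\cL_i^*:|x|\leq k\}$. Let $\mathcal R$ be the set of vertices $x$
of height $k$ such that $\cd(y)\in[e^{-t_i},L]$ for all $y\preceq x$. On the
event $\Omega_L=\{\sup_x\cd(x)\leq L\}$, the first point of
Lemma~\ref{lem:elec} applies to $\cL\cup\mathcal R$. It gives
$\xi_n\leq U_n+R_n$, where
\[
  U_n=\frac1{u_n}\sum_{x\in\cL}\cd(x)\beta_{n-|x|}(T[x]),\qquad
  R_n=\frac1{u_n}\sum_{x\in\mathcal R}\cd(x).
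\]
By Lemma~\ref{lem:exit},
\[
  \E[R_n]=\P(\sigma_i>k)/u_n\leq2e^{-\lambda_ik}/u_n\leq2Cu_n^{1/2}.
\]
Since $\beta_{n-|x|}\leq1$ and $\cd(x)\leq u_n^3$ on $\cL$,
\[
  \E\bigl[(U_n-\E[U_n\mid\cG_{t_i}])^2\bigr]
  \leq u_n^{-2}\,\E\sum_{x\in\cL}\cd(x)^2\leq u_n .
\]
Both bounds are summable in $j$. Finally, by \eqref{eq:shift},
\[
  \E[U_n\mid\cG_{t_i}]=\sum_{x\in\cL}\cd(x)\frac{u_{n-|x|+1}}{u_n}
  \leq\frac{W_{t_i}+Y_i}{1-2\varepsilon}.
\]
With \eqref{eq:W}, we obtain $\limsup_j\xi_{n_j}\leq M/(1-2\varepsilon)$ almost
surely on $\Omega_L$. As $\sup_x\cd(x)\leq\sup_nM_n<\infty$, we may let
$L\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For $n_j\leq n\leq n_{j+1}$, monotonicity gives
\[
  \frac{u_{n_{j+1}}}{u_{n_j}}\,\xi_{n_{j+1}}\leq\xi_n\leq\frac{u_{n_j}}{u_{n_{j+1}}}\,\xi_{n_j}.
\]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, almost surely,
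$\rho M\leq\liminf\xi_n\leq\limsup\xi_n\leq M/\rho$. Letting $\rho\uparrow1$
proves the almost sure convergence. If $\E[M^p]<\infty$, then \eqref{eq:cx} and
Fatou's lemma give $\E[\xi_n^p]\to\E[M^p]$. Together with the almost sure
convergence, this implies convergence in $L^p$.
\end{proof}

\section{Explicit equivalents}

Recall that $F(v)=\int_v^1\dd y/(y\theta(y))$ and that $F(u_n)\sim n$. The
function $r$ is increasing and concave, with $r(0)=0$. Therefore
\begin{equation}\label{eq:dom}
  0\leq r(v\Pi)-r(v\Sigma)\leq r(v).
\end{equation}
We also write $\phi(x)=x-f(x)=x^2/(1+x)$, and we recall that
\begin{equation}\label{eq:euler}
  \int_0^\infty\phi(xy)\,y^{-2-z}\dd y=\frac{\pi\,x^{1+z}}{\sin\pi z},
  \qquad x\geq0,\quad0<\Re z<1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rv}]
By monotone convergence, $\Phi(v)/v^2\to\E[M^2]$ as $v\to0$. So
$vF(v)\to1/\E[M^2]$, which proves the first point.

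If $r$ is regularly varying with index $\alpha$, then \eqref{eq:theta},
\eqref{eq:dom} and dominated convergence give $\theta(v)\sim b(\alpha)r(v)$. By
Karamata's theorem \cite[Section~VIII.9]{F}, $F(v)\sim1/(\alpha b(\alpha)r(v))$,
which is the claim. If $\P(M>s)\sim\ell s^{-1-\alpha}$ with $\alpha<1$, then
dominated convergence, an integration by parts and \eqref{eq:euler} give
\[
  r(v)=\frac1v\int_0^\infty\phi'(x)\,\P(M>x/v)\dd x
  \sim\frac{\pi(1+\alpha)\ell}{\sin\pi\alpha}\,v^\alpha .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:stretch}
Take constant weights $1/\E[\nu]$. Then \eqref{Hd} is the Kesten--Stigum
condition $\E[\nu\log^+\nu]<\infty$, and $\Sigma=1/(\E[\nu]-1)$.
Lemma~\ref{lem:compare} with $n=1$, together with \eqref{eq:Delta} and
\eqref{eq:theta}, gives $\theta(v)\asymp\E[\nu\min(1,v\nu)]$ as $v\to0$. Suppose
that $\P(\nu=k)\asymp k^{-2}(\log k)^{-1-c}$ with $c>1$. Then
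$\theta(v)\asymp(\log(1/v))^{-c}$, and \eqref{eq:main} shows that
$\log(1/u_n)\asymp n^{1/(1+c)}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Hypothesis \eqref{Hd} holds by Fact~\ref{fact:big}. We use the renewal method of
Goldie \cite{G} and Liu \cite{Liu}. Let $(\tilde S_k)$ be the random walk started
at $0$ whose steps have the law of $\log\hat A$ biased by $\hat A^\alpha$. Their
mean is $\psi'(\kappa)\in(0,\infty)$. With $g(s)=e^{-\kappa s}G(e^s)$, equation
\eqref{eq:rsum} becomes
\begin{equation}\label{eq:renewal}
  e^{-\alpha s}r(e^s)=\sum_{k\geq0}\E\,g(s+\tilde S_k).
\end{equation}
We shall apply the renewal theorem on the whole line \cite[Section~XI.9]{F}.

\medskip\noindent\emph{The case $\kappa=2$.}
Here $g$ is continuous and non-increasing, and $g(s)\leq e^{-s}$. By
\eqref{eq:Delta}, $g(-\infty)=\E\sum_{i\neq j}A(i)A(j)<\infty$. The renewal
function $U(x)=\sum_k\P(\tilde S_k\leq x)$ is finite, because
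$\P(\tilde S_k\leq x)\leq e^{x/2+k\psi(3/2)}$ and $\psi(3/2)<0$. Hence
$U(x)\sim x/\psi'(2)$ as $x\to\infty$. The right-hand side of
\eqref{eq:renewal} equals $\int U(x-s)\,(-\dd g(x))$. By dominated convergence,
\[
  r(v)\sim\frac{g(-\infty)}{\psi'(2)}\,v\log\frac1v\qquad(v\to0).
\]
Since $b(1)=1$, Theorem~\ref{thm:rv} gives
$nu_n\log(1/u_n)\to\psi'(2)/g(-\infty)$. In particular
$\log(1/u_n)\sim\log n$, and the first point follows.

\medskip\noindent\emph{The case $\kappa<2$.}
Let $X_i=A(i)M^{(i)}$. By the subadditivity and the concavity of
$x\mapsto x^\alpha$,
\[
  0<a(\alpha)=\E\sum_iX_i(M^\alpha-X_i^\alpha)
  \leq\E\sum_iA(i)\Bigl(\sum_{j\neq i}A(j)\Bigr)^\alpha\leq\E[M_1^\kappa]<\infty .
\]
We have $G(y)=\E[\phi(yM)-\sum_i\phi(yX_i)]$, with a non-negative integrand.
Apply \eqref{eq:euler} inside the expectation, first with $z=\alpha$ and then,
by Fubini's theorem, with $z=\alpha+\ii\omega$. We obtain
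\begin{equation}\label{eq:fourier}
  \int_{\mathbb R}g(s)e^{-\ii\omega s}\dd s=\frac{\pi\,a(z)}{\sin\pi z}.
\end{equation}
The function $g$ is continuous and integrable, and $e^{\kappa s}g(s)$ is
non-decreasing. It is therefore directly Riemann integrable.

In the non-lattice case, \eqref{eq:renewal} and \eqref{eq:fourier} give
\[
  r(v)\sim\frac{\pi\,a(\alpha)}{\psi'(\kappa)\sin\pi\alpha}\,v^\alpha .
\]
Since $b(\alpha)\in(0,1]$, the second point follows from Theorem~\ref{thm:rv}.

In the lattice case, $r(v)/v^\alpha$ is bounded and, for each $s$, as the
integer $j$ tends to $\infty$,
\[
  e^{-\alpha(s-jh)}r(e^{s-jh})\longrightarrow
  p_0(s):=\frac h{\psi'(\kappa)}\sum_{l\in\mathbb Z}g(s+lh).
\]
By \eqref{eq:theta}, \eqref{eq:dom} and dominated convergence,
\begin{equation}\label{eq:p1}
  e^{-\alpha(s-jh)}\theta(e^{s-jh})\longrightarrow
  p_1(s):=\E\bigl[\Pi^\alpha p_0(s+\log\Pi)-\Sigma^\alpha p_0(s+\log\Sigma)\bigr],
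\end{equation}
where the integrand is bounded by $\sup p_0$. The function $p_1$ has period $h$.
By \eqref{eq:fourier}, its Fourier coefficient at frequency $\omega=2\pi l/h$ is
$K(\alpha+\ii\omega)$. In particular, its mean is $K(\alpha)>0$. The logarithms
of the left-hand sides of \eqref{eq:p1} are uniformly Lipschitz in $s$. So $p_1$
is positive and continuous, and $\theta(v)\sim v^\alpha p_1(\log v)$ as $v\to0$.
Consequently,
\[
  F(v)\sim F_0(v):=\int_{\log v}^\infty\frac{e^{-\alpha s}}{p_1(s)}\dd s .
\]
The function $F_0$ is a decreasing homeomorphism of $(0,\infty)$, and
$F_0(e^{-h}v)=e^{\alpha h}F_0(v)$. Its inverse thus has the form
$x^{-1/\alpha}Q(\log x)$, where $Q$ is positive, continuous and
$\alpha h$-periodic. As $Q$ is uniformly continuous, $F_0(u_n)\sim n$ implies
$u_n\sim n^{-1/\alpha}Q(\log n)$. Finally, $Q$ is constant if and only if $p_1$
is, which is the stated criterion. An example where $Q$ is not constant is given
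in the appendix.
\end{proof}

\section*{Appendix: two remaining proofs}

\begin{proof}[Proof of Fact~\ref{fact:cx}]
Let $X'=X/\E[X]$ and $X''=f(X)/\E[f(X)]$. The increasing functions $x/\E[X]$ and
$f(x)/\E[f(X)]$ cross once on $(0,\infty)$, at a common value $y_0>0$, and the
second is the larger one before the crossing. So $X''$ always lies between $y_0$
and $X'$. For any convex function $\varphi$, this gives
$\varphi(X')-\varphi(X'')\geq\varphi'_+(y_0)(X'-X'')$. The right-hand side has
mean zero.
\end{proof}

\begin{proof}[Proof that $Q$ can be non-constant]
Let $N\geq3$ be an integer. Each vertex has $N^2-N$ children of weight $N^{-2}$
and, with probability $N^{-3}$, one extra child of weight $N^2$. Then
\[
  e^{\psi(1+s)}=(1-1/N)N^{-2s}+N^{2s-1}.
\]
The hypotheses of Theorem~\ref{thm:kappa} hold, with $h=2\log N$ and
$\alpha=\log(N-1)/(2\log N)$. Let $z=\alpha+2\pi\ii/h$, so that $z\to1/2$ as
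$N\to\infty$. We show that $a(z)\to1$ and $b(z)\to1$, which implies $K(z)\neq0$
for large $N$. For such $N$ and all $x,y\geq0$,
\begin{equation}\label{eq:power}
  |(x+y)^z-x^z|\leq\frac{|z|}{\alpha}\bigl((x+y)^\alpha-x^\alpha\bigr)\leq2y^\alpha .
\end{equation}

Since $\E[\hat A^{1/4}]=e^{\psi(5/4)}\leq2N^{-1/2}$, we have
$\E[\Sigma^{1/4}]\leq\sum_{k\geq1}(2N^{-1/2})^k\to0$. By \eqref{eq:power} and
bounded convergence, $b(z)\to1$.

Let $p=5/4$. The inequality of von Bahr and Esseen \cite{vBE} states that
$\E|\sum Z_i|^p\leq2\sum\E|Z_i|^p$ for independent centered variables $Z_i$.
Applied conditionally on $\mathcal F_k$, it gives
$\|M_{k+1}-M_k\|_p^p\leq2e^{k\psi(p)}\|M_1-1\|_p^p$. As
$\|M_1-1\|_p\leq N^{-1}+N^{-2/5}$, we get $\E|M-1|\to0$ as $N\to\infty$.

Now write $a(z)=\E\sum_iX_i(M^z-X_i^z)$, with $X_i=A(i)M^{(i)}$. By
\eqref{eq:power} and Jensen's inequality, the extra child contributes at most
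$2/N$ in modulus. By symmetry, the other children contribute
\[
  (1-1/N)\,\E\bigl[M^{(1)}\bigl((X_1+B)^z-X_1^z\bigr)\bigr],\qquad B=M-X_1 .
\]
The variables $M^{(1)}$ and $B$ are independent and tend to $1$ in $L^1$, while
$X_1\to0$ in $L^1$. So the integrand tends to $1$ in probability. By
\eqref{eq:power}, it is bounded in modulus by $2M^{(1)}(1+B)$, which converges in
$L^1$. Hence $a(z)\to1$.
\end{proof}

\end{document}
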